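# Intermediate phases force a density anomaly in lattice gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a lattice gas with pair interactions, in any dimension, has a density maximum at constant pressure whenever a phase of intermediate density is stable at zero temperature. Conversely, the anomaly never occurs for purely attractive interactions. It is also absent at low temperature when the empty and full lattices satisfy the Peierls condition. For the square lattice gas with nearest-neighbor attraction and next-nearest-neighbor repulsion, we find the exact pressure window of the density maximum and its asymptotics at the lower end of that window. For weak attraction, we show that a portion of the line of maxima lies inside the homogeneous fluid. Examples in two and three dimensions show that the anomaly does not require a phase transition at positive temperature.

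## 1. Introduction

Water at atmospheric pressure is densest near 4 °C, so colder water shrinks when heated. One explanation traces this anomaly to a critical point between two supercooled liquids [1]. Another needs no singularity at all [2]. Isotropic potentials with two length scales have long been used to test such ideas [3, 4].

De Oliveira and Barbosa [5] studied a square lattice gas with nearest-neighbor attraction $V_1>0$ and next-nearest-neighbor repulsion $V_2<0$. Their simulations at $V_1=-V_2$ showed an open, striped phase and a line of temperatures of maximum density (TMD), which they associated with a critical line. They reported that both features disappear for $V_1>-2V_2$. They also proposed that the competition which stabilizes the open phase causes the anomaly.

Other work supports this proposal model by model. Exact solutions in one dimension relate the anomaly to ground-state transitions and their residual entropy [6], and this mechanism has been suggested to be general [7]. In two dimensions the anomaly has been studied by simulation, on Husimi lattices and by transfer matrices [8, 9]. The magnetic version of the model of [5] has been studied by cluster variation and simulation [10]. We know of no general theorem.

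Does an open phase always bring a density anomaly? We prove that it does, for summable pair interactions in every dimension, with no assumption on the structure or entropy of that phase. We also prove two converse statements. For the square lattice, these results decide whether the anomaly reaches zero temperature for all couplings outside the ray $V_1=-2V_2>0$. We then locate the TMD line, both in the striped phase and, for weak attraction, in the fluid.

Section 2 defines the model. The existence theorem and the converse for attractive interactions are in Section 3. Low temperatures are treated in Section 4 and the fluid in Section 5. Section 6 gives the conclusions.

## 2. The model

Each site $x$ of a periodic lattice has an occupation number $\sigma_x\in\{0,1\}$, and

$$
\mathcal H=-\sum_{\{x,y\}}V_{xy}\sigma_x\sigma_y-\mu\sum_x\sigma_x .
$$

The couplings are periodic and absolutely summable, and $\hat V=\sum_yV_{xy}$ does not depend on $x$. On $\mathbb Z^d$ we take them translation invariant. We set $k_B$ and the volume per site to one, and write $\beta=1/T$ and $u=\mu+\hat V/2$.

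The pressure $p(T,u)$ is convex in $u$. Its one-sided derivatives $\rho_\pm(T,u)$ are the largest and smallest densities of periodic Gibbs states [11]. Since each site has two states,

$$
p(0,u)\le p(T,u)\le p(0,u)+T\ln2 . \tag{1}
$$

Exchanging particles and vacancies gives

$$
p(T,u)=u+p(T,-u),\qquad \rho_+(T,u)=1-\rho_-(T,-u). \tag{2}
$$

For $T>0$ the pressure is *strictly* convex in $u$ [12]. Indeed, a linear piece would give a Gibbs state common to two values of $\mu$. This is impossible, because the conditional probability that $x$ is occupied is

$$
\big[1+e^{-\beta(\mu+\sum_yV_{xy}\sigma_y)}\big]^{-1}. \tag{3}
$$

As (3) is bounded away from 0 and 1, the density lies in $(0,1)$ and the entropy is positive. Thus $p$ increases strictly in both variables. Strict convexity and (2) give, for $T>0$,

$$
\rho_\pm>\tfrac12\ \text{ if } u>0,\qquad \rho_\pm<\tfrac12\ \text{ if } u<0. \tag{4}
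$$

Each pressure $p>0$ determines an isobar $u(T,p)$, which is continuous, strictly decreasing in $T$ and concave in $p$. The density along it is $\rho_p(T)=\rho_+(T,u(T,p))$, and $1/\rho_p(T)$ is the right derivative of $u(T,p)$ in $p$.

We use the following terms.

- There is a *density anomaly* in a temperature interval if $\rho_p(T)<\rho_p(T')$ for some $p$ and some $T<T'$ in that interval.
- The anomaly *reaches zero temperature* if it occurs in every interval $(0,T_0)$.
- A *TMD* is a temperature $T>0$ at which $\rho_p$ attains its supremum.
- An *intermediate phase* is an interval $(u_1,u_2)$ on which $p(0,u)$ has constant slope $\rho^*\in(0,1)$.

**Lemma 1.** *Suppose $p(0,u)$ has slope $\rho^*>0$ on $(u_1,u_2)$, and $p(0,u_1)<p<p(0,u_2)$. Then $\rho_p(T)\to\rho^*$ as $T\to0$. If $\rho_p(T)>\rho^*$ for some $T$, the isobar has a TMD.*

*Proof.* By (1), $u(T,p)$ tends to a point of $(u_1,u_2)$, so the slopes of the convex functions $p(T,\cdot)$ converge to $\rho^*$. The difference $p-T\ln(1+e^{\beta\mu})$ is bounded. Hence, as $T\to\infty$ along the isobar, $\beta\mu\to-\infty$ and $\rho_p\to0$ by (3). Finally, $\rho_p$ is upper semicontinuous, so it attains its supremum. ∎

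The model of [5] has coupling $V_1$ on the axial bonds of $\mathbb Z^2$ and $V_2$ on the diagonals. Its energy is a sum over elementary squares, or plaquettes. At $u=0$ their energies are:

| Particles in the plaquette | Energy |
|---|---|
| none or four | $0$ |
| one or three | $(V_1+V_2)/2$ |
| two adjacent | $(V_1+2V_2)/2$ |
| two diagonal | $V_1$ |

For general $u$, subtract $u/4$ per particle. We write $V=V_1$, $W=-V_2$ and $\delta=2W-V$. For $V>0$ there are two regimes.

### 2.1. If $V_1<-2V_2$

Measured from a plaquette with two adjacent particles, the energies are

$$
\frac{\delta+u}2,\qquad \frac{2W+u}4,\qquad W+\frac V2,\qquad \frac{2W-u}4,\qquad \frac{\delta-u}2 \tag{5}
$$

for zero, one, two diagonal, three and four particles, respectively. All are positive when $|u|<\delta$. The ground states are then the four configurations of alternating full and empty rows or columns, and $p(0,u)=(\delta+u)/2$. The lattice is empty for $u<-\delta$ and full for $u>\delta$. The stripes therefore occupy the pressure range $0<p<\delta$.

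### 2.2. If $V_1>-2V_2$

Every nonuniform plaquette has positive energy at $u=0$. The ground state changes there directly from empty to full.

## 3. Convexity Analysis

By (2), an intermediate phase of density $\rho^*$ on $(u_1,u_2)$ has a mirror phase of density $1-\rho^*$ on $(-u_2,-u_1)$. The two may coincide. We show that heating must compress at least one of them.

**Theorem 1.** *Suppose there is an intermediate phase, and put*

$$
T^*=\frac{\rho^*(1-\rho^*)(u_2-u_1)}{\ln2}.
$$

*For every $0<T<T^*$ there is an interval of pressures, of length at least $(T^*-T)\ln2$, on which*

$$
\rho_p(T)>\lim_{T'\to0}\rho_p(T').
$$

*It lies in the pressure range of that phase or of its mirror. Each of these isobars has a TMD, and the anomaly reaches zero temperature.*

*Proof.* Let $\bar u=u_1+\rho^*(u_2-u_1)$. Then

$$
p(0,u_2)-p(0,\bar u)=p(0,-u_1)-p(0,-\bar u)=T^*\ln2 . \tag{6}
$$

Suppose first that $\rho_+(T,\bar u)\ge\rho^*$. Consider the pressures

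$$
p(T,\bar u)<p<p(0,u_2).
$$

By (1) and (6), this interval has the stated length and lies in the pressure range of the phase. On it $u(T,p)>\bar u$, so strict convexity gives $\rho_p(T)>\rho^*$. Lemma 1 now applies.

Otherwise (2) gives $\rho_+(T,-\bar u)>1-\rho^*$. The same argument then applies to the mirror phase, with $p(T,-\bar u)<p<p(0,-u_1)$. In both cases the anomaly occurs in $(0,T]$, and $T$ can be arbitrarily small. ∎

No critical point enters this argument, and none is needed.

**Corollary 1.** *The kagome and pyrochlore lattice gases with nearest-neighbor repulsion have a TMD on an interval of pressures. Their pressure is nevertheless analytic in $(T,\mu)$ at all $T>0$.*

*Proof.* Their sites are the edges of the honeycomb and diamond lattices, respectively. With repulsion $J>0$, a vertex that meets $k$ occupied edges contributes $Jk(k-1)/2-\mu k/2$. For $0<\mu<2J$ the unique minimizer is $k=1$. It is realized at every vertex by occupying one class of parallel edges. Hence there is an intermediate phase, of density $1/3$ or $1/4$, and Theorem 1 applies.

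Both systems are antiferromagnetic Ising models on line graphs. For line graphs of bounded degree, every real positive fugacity and antiferromagnetic coupling has a complex neighborhood, independent of the graph, in which the partition function has no zeros [13, Theorem 1.2]; see also [14]. Analyticity follows from Vitali's theorem. ∎

For the model of [5] the pressure window can be found exactly.

**Theorem 2.** *Let $0<V<2W$ and $p\ne\delta$. The isobar $p$ has a TMD if and only if*

$$
\delta/2<p<\delta .
$$

*In that case every TMD is at most $T_0(p)$, the unique solution of $p(T_0,0)=p$.*

*Proof.* The function $p(T,0)$ increases strictly from $\delta/2$ to infinity.

If $\delta/2<p<\delta$, then $u(T,p)>0$ for $T<T_0$ and $u(T,p)<0$ for $T>T_0$. By (4), the density is above $1/2$ in the first range and below it in the second. Lemma 1 gives the claim.

If $p\le\delta/2$, then $u(T,p)<0$ for all $T>0$. The density stays below its zero-temperature limit $1/2$. If $p>\delta$, it stays below its zero-temperature limit $1$. ∎

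For the converse results, let $U=\sum_{\{x,y\}}V_{xy}\sigma_x\sigma_y$ and $N=\sum_x\sigma_x$. The Boltzmann weight is $e^{\beta U+\nu N}$ with $\nu=\beta\mu$. Regard $P=\beta p$ as a function of $(\beta,\nu)$, and denote derivatives by subscripts, so that $\rho=P_\nu$. Along an isobar, $d\nu/d\beta=(p-P_\beta)/\rho$. Wherever $P$ is smooth, therefore,

$$
\frac{d\rho_p}{d\beta}=\frac{D}{\beta\rho},\qquad
D=PP_{\nu\nu}+\beta\,(P_\nu P_{\beta\nu}-P_\beta P_{\nu\nu}). \tag{7}
$$

**Theorem 3.** *On $\mathbb Z^d$, if all $V_{xy}\ge0$, there is no density anomaly at any temperature.*

*Proof.* On a torus with periodized couplings, translation invariance gives

$$
\frac{P_\beta}{P_\nu}=\frac12\sum_yV_{0y}\,\langle\sigma_y\mid\sigma_0=1\rangle .
$$

The conditioned system is still attractive. By the FKG inequality [15], $\sigma_y$ and $N$ have nonnegative covariance in it. The ratio above is thus nondecreasing in $\nu$, and $D\ge PP_{\nu\nu}>0$. The density on each finite-volume isobar decreases with $T$.

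The finite-volume functions $u(T,p)$ are concave in $p$ and converge. At any two fixed temperatures, their slopes converge for all but countably many $p$. Right continuity in $p$ extends the inequality to every isobar. ∎

## 4. Low-Temperature Expansions

We use Pirogov–Sinai theory in the following form [16, 17]. Consider a finite-range model on $\mathbb Z^d$, $d\ge2$, with finitely many periodic reference configurations. Let $\omega$ be one of lowest energy density.

A contour $\gamma$ is a connected component of the set of sites near which the configuration matches no reference, together with the occupations there. Let $|\gamma|$ be its size and $\|\gamma\|$ its energy in excess of $\omega$. Suppose $\|\gamma\|\ge\tau|\gamma|$ for all contours, with $\tau>0$. For $\beta$ above a threshold depending only on $\tau$ and the geometry, the following hold.

1. At least one reference is *stable*. Each stable reference gives a periodic Gibbs state that agrees with it at each site with probability close to one.
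2. If $\omega$ is stable, $P-\beta p(0,u)$ is given by the convergent cluster expansion of mutually excluding contours with exterior $\omega$. Their weights satisfy

$$
K(\gamma)=e^{-\beta\|\gamma\|}r(\gamma),\qquad 0<r(\gamma)\le e^{C|\gamma|}.
$$

Here $r(\gamma)$ is the partition function of the interior with the boundary condition imposed by $\gamma$, divided by that with boundary condition $\omega$.

Derivatives of $\ln K$ in $(\beta,\nu)$ are differences of cumulants of $U$ and $N$ on at most $C|\gamma|^2$ sites. They are bounded by powers of $|\gamma|$, so the expansion can be differentiated term by term.

### 4.1. Without an intermediate phase

For a finite configuration $\sigma$, let $\partial\sigma$ be the set of sites that have both a particle and a vacancy within the interaction range. The *Peierls condition* says that $\mathcal H(\sigma)\ge\tau|\partial\sigma|$ at $u=0$, for some $\tau>0$ and all finite $\sigma$.

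**Theorem 4.** *A finite-range pair interaction on $\mathbb Z^d$, $d\ge2$, satisfying the Peierls condition has no density anomaly below some positive temperature.*

*Proof.* Take the empty and full lattices as references, and first let $u<0$. By (4) the full lattice is not stable, so the empty one is. All estimates below are uniform in $u<0$.

Let $E_*$ be the least energy of a nonempty finite configuration. A single particle has energy $-\mu=|u|+\hat V/2$, so

$$
\max(\tau,|u|)\le E_*\le|u|+\hat V/2 .
$$

Every contour contains a particle, so $\|\gamma\|\ge\tau|\gamma|+|u|$. Contours with $|\gamma|\ge(\hat V+2)/\tau$ therefore satisfy $\|\gamma\|\ge E_*+1+\tau|\gamma|/2$.

Up to translation there are finitely many smaller contours. For each of them, $K(\gamma)$ is the sum of $e^{-\beta\mathcal H}$ over configurations whose only external contour is $\gamma$, divided by $1+O(e^{-\beta E_*})$. These configurations form a finite family, independent of $u$, which contains a minimizer of the energy. Let $n_{\max}$ bound their particle numbers, and fix $0<c<\min(1,\tau/n_{\max})$.

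Clusters of two or more contours contribute $O(e^{-2\beta E_*})$. Hence

$$
P=\sum_i\lambda_i+O\big(e^{-\beta(E_*+c)}\big),\qquad
\lambda_i=e^{\beta U_i+\nu n_i}=e^{-\beta E_i}. \tag{8}
$$

The sum runs over the members of the family with $E_i\le E_*+c$. The same error bound holds for two derivatives.

Since $U_i=-E_i-\mu n_i$, the main term of (8) contributes to $P_\nu P_{\beta\nu}-P_\beta P_{\nu\nu}$ the amount

$$
\sum_{i,j:\,n_i<n_j}\lambda_i\lambda_j\,(n_j-n_i)(n_jE_i-n_iE_j).
$$

Every summand is positive, because $n_jE_i-n_iE_j\ge E_*-n_ic>0$. Thus $D\ge(1-o(1))e^{-2\beta E_*}>0$. By (7), the density decreases with $T$ along the isobar while $u<0$.

At fixed $u<0$, equation (8) also gives

$$
\partial_T\rho=-\beta^2(P_{\beta\nu}+\mu P_{\nu\nu})
=\beta^2\Big[\sum_in_iE_i\lambda_i+O\big(E_*e^{-\beta(E_*+c)}\big)\Big]>0 .
$$

By (2), the density decreases with $T$ at fixed $u>0$. Since $u$ itself decreases along an isobar, $\rho_p$ decreases while $u\ge0$. Finally, an isobar crosses $u=0$ at most once, and its density then passes from at least $1/2$ to below $1/2$. ∎

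**Corollary 2.** *On the square lattice, let $V_1,V_2$ be any real couplings outside the ray $V_1=-2V_2>0$. The anomaly reaches zero temperature if and only if $V_1<0$ or $V_1<-2V_2$.*

*Proof.* Let $m=\min\{V_1,(V_1+2V_2)/2\}$. In the table of Section 2, a plaquette with one or three particles has energy at least $3m/4$.

If $m<0$, stripes or checkerboards minimize every plaquette for small $|u|$. They form an intermediate phase, and Theorem 1 applies. If $m>0$, every nonuniform plaquette has positive energy, and Theorem 4 applies. The remaining case, $V_1=0\le V_2$, is covered by Theorem 3. ∎

### 4.2. In the striped phase

**Theorem 5.** *Let $0<V<2W$ and $0<p<\delta$. At all sufficiently low temperatures, $d\rho_p/dT>0$ if $p>\delta/2$, and $d\rho_p/dT<0$ if $p\le\delta/2$. As $p\downarrow\delta/2$, every TMD tends to zero and satisfies*

$$
p-\frac\delta2=(2+o(1))\,Te^{-2W/T},\qquad
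\rho_p(T)-\frac12=(2+o(1))\,e^{-4W/T}. \tag{9}
$$

*Proof.* Let $u$ range over a compact subinterval of $(-\delta,\delta)$, and take the four striped states as references. By (5), they satisfy the required contour bound. They are related by lattice symmetries, so all are stable.

Change a striped state on a finite nonempty set $A$. Four plaquettes, at the outer corners of the top and bottom rows of $A$, meet $A$ in exactly one site. Each contains one or three particles, so together they cost at least $2W-|u|$.

Suppose no other plaquette is excited. The plaquettes meeting $A$ in an odd number of sites determine $A$, and each row and column of plaquettes contains an even number of them. So $A$ is a rectangle. A side of length at least two would create a uniform or diagonal plaquette, so $A$ is a single site.

Single-site changes cost $2W-u$ or $2W+u$, each on half of the sites. Every other contour costs at least $2W-|u|+c'|\gamma|$, with $c'>0$.

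Put $h=\beta u$ and $Y=e^{-2\beta W}$. Regard $F=P-\beta(\delta+u)/2$ as a function of $(\beta,h)$. For some $c>0$,

$$
F=Y\cosh h+O\big(Ye^{|h|-c\beta}\big),
$$

with the same error bound for three derivatives. By (2), $F$ is even in $h$. Integrating the bounds from $h=0$ gives, uniformly,

$$
F_h\sim Y\sinh h,\qquad F_{hh}\sim Y\cosh h,\qquad F_{\beta h}\sim-2WY\sinh h .
$$

The density is $\rho=\frac12+F_h$ and the entropy is $s=F-\beta F_\beta-hF_h$. Since $|h|<\beta\delta$, we have $0<s=O(\beta e^{-\beta V})$.

Differentiating $\beta p=\beta\delta/2+h/2+F$ at fixed $p$ gives $\beta\,dh/d\beta=h+s/\rho$. Therefore

$$
T\frac{d\rho_p}{dT}=F_{hh}\Big[B\tanh h-\frac s\rho\Big],\qquad
B=(2W+o(1))\beta-h\coth h . \tag{10}
$$

As $h\coth h\le1+\beta\delta$, we have $B\ge\beta V/2$ for large $\beta$. If $p\le\delta/2$, then $h<0$ and (10) is negative. If $p>\delta/2$ is fixed, then $h\to\infty$ as $T\to0$, and (10) is eventually positive.

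Now let $p\downarrow\delta/2$. By Theorem 2, every TMD is at most $T_0(p)\to0$, and $0\le u\le2p-\delta$ there. The bracket in (10) must vanish, which forces $h=O(e^{-\beta V})$. Then $B\sim2\beta W$, $s\sim2\beta WY$ and $\rho\to1/2$, so $h\sim2Y$. Substitution in $p-\delta/2=T(h/2+F)$ and $\rho-\frac12=F_h$ gives (9). ∎

## 5. Self-Avoiding Walk Expansion

The maxima in (9) lie in an ordered phase, whereas the maximum of water lies in a liquid. The same square lattice model also has maxima in its homogeneous fluid.

**Theorem 6.** *There are absolute constants $\varepsilon,\varepsilon'>0$ such that the following hold for $0<V<2W$.*

*(a) If $T\ge V/\varepsilon$ and $p\ge\delta-\varepsilon T$, the Gibbs state is unique. It has all the lattice symmetries, and boundary influences decay exponentially.*

*(b) Let $p=\delta-\Delta$, with $V\le\varepsilon'\Delta$ and $\Delta\le\varepsilon'W$. This isobar lies in region (a) for all $T\ge\Delta/\varepsilon$, and*

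$$
\sup_{T\le\Delta/\varepsilon}\rho_p(T)<\rho_p(4\Delta/\varepsilon).
$$

*It therefore has a TMD, and all its TMDs lie in the homogeneous fluid.*

The proof of (a) uses Weitz's tree [18]. It adapts to soft repulsion, with an added attraction, the method that Sinclair, Srivastava and Yin [19] developed for hard cores. The additional point is that a lower bound on the pressure gives the activity bound this method needs, uniformly in $W/T$.

*Proof of (a).* Vacancies have activity $\lambda=e^{-\beta(u+2V-2W)}$. An axial pair of vacancies has weight $1+\eta=e^{\beta V}$, and a diagonal pair has weight $w=1-\theta=e^{-\beta W}$. Let $Q$ be the logarithm of their partition function per site. Then $p=u+TQ$, that is,

$$
\beta(p-\delta)=Q-\ln\lambda-\beta V . \tag{11}
$$

*The activity.* Bound each axial weight by $e^{\beta V}$ and remove one family of diagonals. What remains is a set of independent chains, so $Q\le2\beta V+\ln(\lambda\ell)$. Here $\lambda\ell$ is the largest eigenvalue of

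$$
\begin{pmatrix}1&\sqrt\lambda\\ \sqrt\lambda&\lambda w\end{pmatrix},
\qquad\text{so that}\qquad
\lambda=\frac1\ell\Big(1+\frac1{\ell-w}\Big).
$$

By (11) and the hypotheses, $\ell\ge e^{-2\varepsilon}$. If $\theta\ge1/3$, then $\ell-w\ge\theta(1-6\varepsilon)$, and

$$
\lambda(1+\eta)^4\le\kappa\,(1+1/\theta),\qquad \kappa=\frac{e^{6\varepsilon}}{1-6\varepsilon}. \tag{12}
$$

*The recursion.* For any two-state pair model, the marginal at a site equals the root marginal on the tree of self-avoiding walks from that site [18]. Steps that close a cycle become leaves, whose fixed states do not depend on the boundary condition.

Let $q_v$ be the vacancy probability at $v$ in its own subtree, and put $x_v=\theta q_v$. Then

$$
R_v:=\frac{q_v}{1-q_v}=\lambda\prod_i(1-x_i)\prod_j(1+\eta q_j),
$$

where $i$ runs over diagonal children and $j$ over axial children.

Put $\varphi_v=\operatorname{artanh}\sqrt{x_v}$. Two boundary conditions that agree at distances less than $n$ give two sets of values at depth $n$. Interpolate these linearly in $\varphi$, and denote the derivative by a dot. Direct differentiation gives

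$$
\dot\varphi_v=\frac{\sqrt{x_v}\,(1-q_v)}{2(1-x_v)}\frac{\dot R_v}{R_v},\qquad
\Big|\frac{\dot R_v}{R_v}\Big|\le2\sum_i\sqrt{x_i}\,|\dot\varphi_i|+\frac{2\eta}{\sqrt\theta}\sum_j|\dot\varphi_j| .
$$

Since $x_v\le q_v$ and $x_v\le\theta$, the Cauchy–Schwarz inequality yields

$$
\dot\varphi_v^2\le A_v\Big(\sum_i\dot\varphi_i^2+\eta\sum_j\dot\varphi_j^2\Big),\qquad
A_v=x_v\sum_ix_i+4\eta . \tag{13}
$$

*The contraction.* For small $\varepsilon$ we always have $A_v\le5$. A vertex entered diagonally has at most three diagonal children, which gives a better bound. If $\theta\le1/3$, then $x_v\sum_ix_i\le1/3$.

If $\theta>1/3$, put $t=\frac13\sum_ix_i$ and $y=(1-t)^3$. The arithmetic-geometric mean inequality and (12) give $R_v\le\kappa(1+1/\theta)y$. Hence $x_v\le2\kappa y/(1+2y)$, and

$$
x_v\sum_ix_i\le\kappa f(t),\qquad f(t)=\frac{6t(1-t)^3}{1+2(1-t)^3}.
$$

The maximum of $f$ on $[0,1]$ occurs at the unique root $t_*$ of

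$$
(1-t)\big(1+2(1-t)^3\big)=3t,
$$

and equals $4t_*-1$. At $t=0.3432$ the left side is below $1.0290$ and the right side is $1.0296$. Thus $t_*<0.3432$ and $f<0.3728$. For small $\varepsilon$, every vertex entered diagonally therefore has $A_v\le a:=0.373$.

*The sum over walks.* Diagonal steps generate a square lattice, whose connective constant is below $2.6792$ [20]. Since $2.6792\,a<1$, there is $z>1$ for which $\chi=\sum_kc_k(az)^k$ is finite. Here $c_k$ counts the $k$-step self-avoiding walks on that lattice.

Iterate (13). A walk of $n$ steps, $m$ of them axial, receives weight at most $(5/a)\,a^{n-m}(5\eta)^m$. It consists of $m+1$ diagonal pieces and $m$ axial steps, each of the latter with four choices. The total weight at depth $n$ is therefore at most

$$
z^{-n}\,\frac5a\sum_{m\ge0}\chi^{m+1}(20\eta z)^m .
$$

The series converges when $\varepsilon$ is small. At depth $n$ we have $|\dot\varphi|\le\operatorname{artanh}\sqrt\theta<\infty$. The influence of the boundary on the root is thus $O(z^{-n/2})$, whatever other sites are fixed. This proves (a).

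*Proof of (b).* Fix $\varepsilon$ as above. For $\varepsilon'\le1$, the isobar lies in region (a) when $T\ge\Delta/\varepsilon$.

Let $Q_0(\lambda)$ be the value of $Q$ at $\eta=w=0$. It describes two independent hard-square gases. We claim that

$$
0\le Q-Q_0\le2\beta V+\lambda w . \tag{14}
$$

The lower bound is immediate. For the upper bound, first bound the axial weights as before. Then delete every vacancy in an even row that has a diagonal vacancy neighbor. The result is a hard-core configuration. Each deleted vacancy carried a weight at most $\lambda w$, so summing over deleted sets costs at most $1+\lambda w$ per site. This proves (14).

The function $\Pi(\xi)=\xi+Q_0(e^{-\xi})$ has slopes in $[1/2,1]$. It is strictly convex, by the Gibbs-state argument of Section 2. Its inverse $X$ is therefore strictly concave, with slopes in $[1,2]$.

We have $u=\delta-V-T\ln\lambda$. Equations (11) and (14) then give, at any pressure $p'$,

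$$
\Big|u(T,p')-\delta-TX\Big(\frac{p'-\delta}T\Big)\Big|\le3V+2T\lambda w . \tag{15}
$$

Restrict to $T\le4\Delta/\varepsilon$ and $\delta-2\Delta\le p'\le\delta$. For small $\varepsilon'$, (1) implies $u\ge\delta-4\Delta-2T\ln2$, and so

$$
\lambda w=e^{-\beta(u+2V-W)}\le e^{-W/(2T)} .
$$

The right side of (15) is consequently $o(\Delta)$ as $\varepsilon'\to0$, uniformly in this range.

Let $S_1$ and $S_2$ be the chord slopes of $X$ on $[-\varepsilon,-\varepsilon/2]$ and $[-\varepsilon/2,-\varepsilon/4]$. Strict concavity gives $S_1>S_2$. For $T\le\Delta/\varepsilon$, concavity of $u(T,\cdot)$ and of $X$ gives

$$
\frac1{\rho_p(T)}\ge\frac{u(T,\delta-\Delta/2)-u(T,\delta-\Delta)}{\Delta/2}\ge S_1-o(1).
$$

At $T=4\Delta/\varepsilon$ it gives

$$
\frac1{\rho_p(T)}\le\frac{u(T,\delta-\Delta)-u(T,\delta-2\Delta)}{\Delta}=S_2+o(1).
$$

For small $\varepsilon'$ these two bounds prove the stated inequality. Lemma 1 supplies the TMD. ∎

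## 6. Conclusions

The connection between an open phase and a density anomaly, proposed in [5], holds for lattice gases with summable pair interactions in every dimension. Thermal fluctuations cannot leave the density constant across the range of an intermediate phase. Particle-vacancy symmetry then forces an increase of density in that phase or in its mirror. Repulsion is necessary for the effect on $\mathbb Z^d$, and criticality is not necessary in general.

For the competing square lattice gas, $V_1=-2V_2$ is the sharp threshold for an anomaly at low temperature. The density maximum occupies the upper half of the pressure range of the stripes. At the simulated couplings $V_1=-V_2=1$, this is $1/2<p<1$. The TMD line reaches $T=0$ at $p=1/2$, inside the ordered phase, with $p-\frac12\sim2Te^{-2/T}$. When $V_1/|V_2|$ is small, part of the line lies in the homogeneous fluid.

Some cases remain open. We have not treated the ray $V_1=-2V_2>0$, intermediate temperatures for $V_1>-2V_2>0$, or the single isobar $p=\delta$. Theorem 2 concerns global maxima and does not exclude local ones outside its window. The constants in Theorem 6 are not explicit, so that theorem does not cover $V_1=-V_2$. We make no claim about the order of the transitions or the tricritical points reported in [5].
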